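\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,enumerate,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{{\mathsf E}}
\newcommand{\F}{{\mathsf F}}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbC}{\mathbb C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\capa}{cap}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[A criterion for asymptotics of Christoffel functions]{Christoffel functions of continuum Schr\"odinger operators: necessary and sufficient conditions in the bulk and on Cantor spectra}
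\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\lambda_L(\xi)$ be the Christoffel function of a half-line Schr\"odinger operator. At points where the spectral measure has a finite positive derivative and the Martin density is finite, we show that $L\lambda_L(\xi)$ converges to their quotient if and only if the potential is Stahl--Totik regular and the spectral measure passes a local test of Wiener type. The essential spectrum is arbitrary. This is a special case of a criterion which applies at every point of a uniformly perfect spectrum, including Cantor sets of zero length, and to any doubling local behavior of the measure. As an application, we replace the Szeg\H o condition of M\'ate--Nevai--Totik type theorems by a double logarithmic condition with the sharp exponent.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines when the Christoffel function of a continuum Schr\"odinger operator has, at a prescribed energy, the asymptotics predicted by potential theory. We consider $H_V=-\frac{d^2}{dx^2}+V$ on $L^2((0,\infty))$ with a Neumann condition at $0$, where $V$ is real and
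\begin{equation}\label{eq:V}
\sup_{x\ge0}\int_x^{x+1}|V(t)|\,dt<\infty .
\end{equation}
Let $v(x,z)$ solve $-v''+Vv=zv$ with $v(0)=1$, $v'(0)=0$. The Christoffel--Darboux kernel and the Christoffel function are
\[
K_L(z,\zeta)=\int_0^Lv(x,z)\overline{v(x,\zeta)}\,dx,\qquad \lambda_L(z)=\frac1{K_L(z,z)}.
\]
We write $\mu$ for the spectral measure, that is, the measure of the Weyl function $m=-\psi(0)/\psi'(0)$, where $\psi$ is the Weyl solution.

Let $\E$ be the essential spectrum. Let $M_\E$ be the Martin function of $\bbC\setminus\E$ at $\infty$, normalized by $M_\E(z)\sim\sqrt{-z}$ as $z\to-\infty$, and let $\rho_\E=\frac1{2\pi}\Delta M_\E$ be the Martin measure. By \cite{EL}, $M_\E(z)=\sqrt{-z}+(a_\E+o(1))/(2\sqrt{-z})$ as $z\to-\infty$. The potential is called Stahl--Totik regular if $\frac1L\int_0^LV\to a_\E$.

Eichinger \cite[Theorem 1.1]{Ei} proved that
\begin{equation}\label{eq:main}
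\lim_{L\to\infty}L\lambda_L(\xi)=\frac{f_\mu(\xi)}{f_\E(\xi)},
\end{equation}
where $f_\mu$ and $f_\E$ are the densities of $\mu$ and $\rho_\E$. His theorem holds uniformly on a closed interval in the interior of $\E$. It assumes that $V$ is regular, that $\E$ is Dirichlet regular, and that $\mu$ is absolutely continuous near the interval, with a density which is positive and continuous at its points. He asked whether Lebesgue point and local Szeg\H o conditions would suffice. We give conditions which are both necessary and sufficient.

To state them we need pointwise meanings for the two densities. Write $B(x,r)=[x-r,x+r]$, and $\nu(x,r)=\nu(B(x,r))$ for any measure $\nu$. We say that $\mu$ has derivative $w(\xi)$ with respect to a measure $\sigma$ at $\xi$ if
\begin{equation}\label{eq:deriv}
\sup_{I\subset B(\xi,r)}|\mu(I)-w(\xi)\sigma(I)|=o(\sigma(\xi,r)),\qquad r\to0,
\end{equation}
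where $I$ runs over intervals. For Lebesgue measure this is ordinary differentiability of the distribution function, and we denote the derivative by $f_\mu(\xi)$. We also set
\[
f_\E(\xi)=\lim_{y\downarrow0}\frac{M_\E(\xi+iy)}{\pi y}=\liminf_{z\to\xi}\frac{M_\E(z)}{\pi|\Im z|}\in(0,\infty].
\]
The limit exists and equals the lower limit by the Poisson representation. In the interior of $\E$ it is the density of $\rho_\E$. Logarithmic capacity is denoted by $\capa$.

\begin{definition}\label{def:thin}
A closed interval $I$ is \emph{$(L,c)$-thin} if there is a set $U\subset I$, a possibly empty union of at most $cL|I|$ closed intervals, such that
\[
\capa U\le c|I|,\qquad \mu(I\setminus U)\le c|I|e^{-L|I|}.
\]
Let $d_I$ be the distance from $\xi$ to the center of $I$. We put
\[
W(\xi;L,c,\delta)=\sup\sum_I\frac{|I|^2}{d_I^2}.
\]
The supremum is over finite families of disjoint $(L,c)$-thin intervals with $|I|\le d_I$ and $(\delta L)^{-1}\le d_I\le\delta$.
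\end{definition}

\begin{theorem}\label{thm:bulk}
Let $V$ satisfy \eqref{eq:V} and let $X\subset\bbR$ be compact, possibly a single point. Suppose that $\mu$ is differentiable uniformly on $X$, and that $f_\mu$ and $f_\E$ are positive, finite and continuous on $X$. Then \eqref{eq:main} holds uniformly on $X$ if and only if $V$ is Stahl--Totik regular and
\begin{equation}\label{eq:W}
\lim_{\delta\to0}\limsup_{L\to\infty}\sup_{\xi\in X}W(\xi;L,c,\delta)=0\quad\text{for some }c>0.\tag{W}
\end{equation}
\end{theorem}

The set $\E$ need not be Dirichlet regular or have interior points, and $\mu$ may be singular. If $0<f_\mu(\xi)<\infty$ and $f_\E(\xi)=\infty$, the proof gives $L\lambda_L(\xi)\to0$ with no further condition. So \eqref{eq:main} is decided at every point where $\mu$ has a finite positive derivative.

Since $|U|\le4\capa U$, a positive lower bound for the density near $X$ excludes thin intervals there when $c$ is small. Hence Theorem \ref{thm:bulk} contains \cite[Theorem 1.1]{Ei}. It also answers the question above, with much less than a Szeg\H o condition.

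\begin{theorem}\label{thm:loglog}
Let $V$ be Stahl--Totik regular and let $\mu$ have a finite positive derivative at $\xi$. If
\begin{equation}\label{eq:loglog}
\limsup_{r\to0}\frac1r\int_{\xi-r}^{\xi+r}\Big(\log^+\log^+\frac1{f_\mu(t)}\Big)^p\,dt<\infty
\end{equation}
for some $p>1/2$, then \eqref{eq:main} holds. This is false for $p=1/2$, even if $V$ is bounded, $\E$ is a half-line, $\xi$ is a Lebesgue point of $\mu$, and $\log f_\mu$ is integrable near $\xi$.
\end{theorem}

The two applications in \cite{Ei} become equivalences as well. Let $\xi_j^L$ be the zeros of $\partial_Lv(L,\cdot)$, numbered increasingly so that $\xi^L_{-1}<\xi\le\xi^L_0$.

\begin{corollary}\label{cor:univ}
Under the assumptions of Theorem \ref{thm:bulk}, each of the following holds uniformly on $X$ if and only if $V$ is Stahl--Totik regular and \eqref{eq:W} holds:
\begin{enumerate}[(i)]
\item $\displaystyle\frac{K_L(\xi+z/L,\xi+\zeta/L)}{K_L(\xi,\xi)}\to\frac{\sin(\pi f_\E(\xi)(z-\bar\zeta))}{\pi f_\E(\xi)(z-\bar\zeta)}$, locally uniformly in $z,\zeta\in\bbC$;
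\item $Lf_\E(\xi)(\xi^L_{j+1}-\xi^L_j)\to1$ for every $j\in\mathbb Z$.
\end{enumerate}
\end{corollary}

The right side of \eqref{eq:main} is $d\mu/d\rho_\E$. This derivative makes sense also at band edges and on Cantor spectra of zero length. Our general theorem covers such points and contains Theorem \ref{thm:bulk}.

\begin{definition}
A \emph{model} is a pair $(\F,\sigma)$ with the following properties. The set $\F\subset\bbR$ is closed, bounded below and contains a half-line, and $\capa(\F\cap B(x,r))\ge r/C$ for all $x\in\F$, $r>0$. The measure $\sigma$ has support $\F$, satisfies $\sigma(x,2r)\le C\sigma(x,r)<\infty$ for all $x\in\F$, $r>0$, and is comparable to $\rho_\F$ outside a bounded set.
\end{definition}

The capacity condition says that $\F$ is uniformly perfect \cite{Pom}. One can always take $\sigma=\rho_\F$, by Lemma \ref{lem:martin}. Let $S_L$ be the space of entire functions $P$ such that $k\mapsto P(k^2)$ has exponential type at most $L$ and lies in $L^2(\bbR)$. Put
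\[
\lambda^\sigma_L(\xi)=\inf\Big\{\int|P|^2d\sigma: P\in S_L,\ P(\xi)=1\Big\},\qquad
\gamma(\xi)=\liminf_{z\to\xi,\ z\notin\F}\frac{M_\E(z)}{M_\F(z)}.
\]
Relative to a model, Definition \ref{def:thin} is changed as follows. Intervals are centered on $\F$. The set $U$ consists of at most $cL\rho_\F(I)$ intervals, and
\[
\capa U\le c|I|,\qquad\mu(I\setminus U)\le c\,\sigma(I)e^{-L\rho_\F(I)},\qquad W=\sup\sum_I\frac{\rho_\F(I)^2}{\rho_\F(\xi,d_I)^2}.
\]
The intervals in the sum satisfy $|I|\le d_I$ and $(\delta L)^{-1}\le\rho_\F(\xi,d_I)\le\delta$.

\begin{theorem}\label{thm:general}
Let $V$ satisfy \eqref{eq:V}, let $(\F,\sigma)$ be a model with $\supp\mu\subset\F$, and let $X\subset\F$ be compact. Suppose that \eqref{eq:deriv} holds uniformly on $X$, and that $w$ and $\gamma$ are positive, finite and continuous on $X$. The following are equivalent.
\begin{enumerate}[(i)]
\item For every $\e\in(0,1)$, all large $L$ and all $\xi\in X$,
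\begin{equation}\label{eq:general}
w(\xi)\,\lambda^\sigma_{(1+\e)\gamma(\xi)L}(\xi)\le\lambda_L(\xi)\le w(\xi)\,\lambda^\sigma_{(1-\e)\gamma(\xi)L}(\xi).
\end{equation}
\item $V$ is Stahl--Totik regular and \eqref{eq:W} holds relative to the model.
\end{enumerate}
The second inequality in \eqref{eq:general} always holds for large $L$. Moreover, for large $L$ and uniformly on $X$, $\lambda_L^\sigma(\xi)$ is comparable to $\sigma(\xi,r)$, where $L\rho_\F(\xi,r)=1$.
\end{theorem}

Suppose, for example, that $\supp\mu$ coincides with $\F$ near $X$, and take $\sigma=\rho_\F$. By Lemma \ref{lem:bhp}, $\gamma=d\rho_\E/d\rho_\F$ is then finite and continuous, and $w/\gamma=d\mu/d\rho_\E$. If $\mu$ has a positive continuous density with respect to $\rho_\E$ near $X$, then \eqref{eq:W} holds, by \eqref{eq:frostman} below. For regular $V$, \eqref{eq:general} thus expresses $L\lambda_L$ as $d\mu/d\rho_\E$ times the factor $L'\lambda^\sigma_{L'}$, with $L'\approx\gamma L$. This factor depends only on the set $\F$, the point and $L'$, and it lies between two positive constants. It cannot be omitted: for $\F=[b,\infty)$, the measure $2\rho_\F$ is the spectral measure of $V\equiv b$, so
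\begin{equation}\label{eq:free}
L\lambda_L^\sigma(\xi)=\Big(1+\frac{\sin(2L\sqrt{\xi-b})}{2L\sqrt{\xi-b}}\Big)^{-1},
\end{equation}
which equals $1/2$ at the edge.

Other choices of $\sigma$ give jumps, power singularities and singular measures such as the Cantor measure. No regular variation or self-similarity is needed. The dilation by $1\pm\e$ can be dropped, at the cost of a factor $1+o(1)$, at points where $\lambda^\sigma_L(\xi)$ is regularly varying in $L$. We do not claim this for general models.

For orthogonal polynomials, the analog of \eqref{eq:main} is due to M\'at\'e, Nevai and Totik \cite{MNT} for an interval and to Totik \cite{To1} for general compact sets; see also \cite{Si}. A pointwise version at Lebesgue points of the measure and of the logarithm of its density is in \cite{To2}. Jumps and power singularities were treated in \cite{NT,DT}, and two-sided bounds for doubling weights in \cite{MT}. In the continuum, Maltsev \cite{Mal} considered perturbations of periodic potentials, and Gubkin \cite{Gu} Krein systems of the Szeg\H o class. These works give sufficient conditions. Universality at the scale determined by $K_L(\xi,\xi)$ was established in \cite{ELS} and characterized in \cite{ELW}, but those results leave the size of $K_L(\xi,\xi)$ undetermined. Universality classes associated with fractals are studied in \cite{EKLY}.

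The sum in \eqref{eq:W} is modeled on the short families of intervals of Beurling and Malliavin \cite{BM}. Related conditions occur in Benedicks' criterion \cite{Ben}, in the capacity criteria for regularity in \cite{ST}, and in Poltoratski's solution of the type problem \cite{Pol}.

Our proof follows the quotient of $\frac12\log K_L(z,z)$ by $LM_\F(z)$ as $z$ approaches $\xi$. Regularity fixes this quotient at macroscopic distances. Its value at microscopic distances determines $\lambda_L(\xi)$. Between the two it increases precisely when \eqref{eq:W} fails.

Section \ref{sec:martin} contains the potential theory, and Section \ref{sec:kernel} relates thin intervals to the size of the kernel. Section \ref{sec:growth} passes from the macroscopic to the microscopic scale. The main theorems are proved in Section \ref{sec:proofs}. An appendix constructs bounded potentials with a prescribed spectral measure on an interval.

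\section{The Martin function of a uniformly perfect set}\label{sec:martin}

Fix a model and write $M=M_\F$, $\rho=\rho_\F$, $\Omega=\bbC\setminus\F$. The set $\F$ is Dirichlet regular, so $M$ is continuous and vanishes on $\F$. Comparison with half-lines gives $M(z)=|\Im\sqrt z|+O(1)$ and $d\rho/dt\sim1/(2\pi\sqrt t)$ as $t\to+\infty$. Constants denoted by $C$ or implied in $\lesssim$, $\asymp$ may depend on the model, and later on $V$ and $X$. We write $D(x,r)$ for a disc, and call a function $u$ symmetric if $u(\bar z)=u(z)$.

We use a standard estimate of harmonic measure by capacity \cite{GM}. Let $U\subset B(x,s)$ be compact with $\capa U\ge c's$. If $u\ge0$ is subharmonic and vanishes quasi-everywhere on $U$, then
\begin{equation}\label{eq:thick}
\sup_{D(x,2s)}u\le\vartheta\sup_{D(x,4s)}u,\qquad\vartheta=\vartheta(c')<1.
\end{equation}
The next lemma is the boundary Harnack principle for Denjoy domains, which goes back to \cite{Anc,Ben}. We include its short proof.

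\begin{lemma}\label{lem:bhp}
Let $x\in\bbR$. Let $u_1,u_2$ be symmetric, positive and harmonic in $D(x,2r)\setminus\F$, and let $u_1$ vanish continuously on $\F$. Then $u_1/u_2\lesssim u_1(x+ir)/u_2(x+ir)$ in $D(x,r)\setminus\F$. If $u_2$ also vanishes continuously on $\F$, then $u_1/u_2$ has a positive continuous extension across $\F$, and $\Delta u_1=(u_1/u_2)\Delta u_2$.
\end{lemma}

\begin{proof}
Normalize so that $x=0$, $r=1$ and $u_1(i)=u_2(i)=1$. Positivity in the half-discs bounds the area integral of $u_1$ over $D(0,7/4)$. Since $u_1$ is subharmonic, $u_1\le C'$ on $D(0,3/2)$.

Let $z_0=x_0+iy_0\in D(0,1)\setminus\F$. If $|y_0|\ge1/10$, use Harnack's inequality. Otherwise consider
\[
C''u_2-u_1+100C'\Re(z-x_0)^2
\]
on the rectangle $|\Re z-x_0|<1/5$, $|\Im z|<1/10$ with $\F$ removed. Its boundary values are nonnegative on $\F$ and on the vertical sides, and also on the horizontal sides if $C''$ is large. Evaluation at $z_0$ gives $u_1(z_0)\le C''u_2(z_0)$.

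If both functions vanish on $\F$, the usual iteration of this inequality shows that $u_1/u_2$ is H\"older continuous. A nonnegative continuous function which vanishes on $\F$ and is harmonic elsewhere is subharmonic. So a local inequality $au_2\le u_1\le a'u_2$ implies the same inequality for the Laplacians. This gives the last claim.
\end{proof}

Let $G_\Omega$ be the Green function of $\Omega$, let $g(z,\zeta)=G_\Omega(z,\zeta)+G_\Omega(z,\bar\zeta)$, and let $\omega_z$ be harmonic measure in $\Omega$. Let $\chi_{x,r}$ be the harmonic measure of the circle $\partial D(x,r)$ in $D(x,r)\setminus\F$.

\begin{lemma}\label{lem:martin}
There is $\alpha\in(0,1]$ such that the following hold for $x\in\F$, $r>0$ and $0<\theta\le1$.
\begin{enumerate}[(a)]
\item $\sup_{D(x,r)}M\asymp M(x+ir)\asymp\rho(x,r)$. If $z,z'\in D(x,r)$ and $|z-z'|\le\theta r$, then $|M(z)-M(z')|\lesssim\theta^{\alpha/2}\rho(x,r)$.
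\item $\theta\lesssim\rho(x,\theta r)/\rho(x,r)\lesssim\theta^\alpha$ and $\theta^C\lesssim\sigma(x,\theta r)/\sigma(x,r)\lesssim\theta^\alpha$.
\item If $|z-(x\pm ir)|\ge r/2$ for both signs, then
\[
g(z,x+ir)\asymp\frac{M(z)\rho(x,r)}{\rho(x,r+|z-x|)^2}.
\]
\item $d\omega_{x+ir}(t)\lesssim\rho(x,r)\,\rho(x,r+|t-x|)^{-2}d\rho(t)$, and $\chi_{x,r}\lesssim M/\rho(x,r)$ on $D(x,r/2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:bhp} with $u_2=1$ and Harnack's inequality, $M(x+ir)$ is comparable both to $\sup_{D(x,r)}M$ and to the circular mean $\bar M(r)=\int_0^r\rho(x,s)\,ds/s$. Iterating \eqref{eq:thick} gives $\bar M(\theta r)\lesssim\theta^\alpha\bar M(r)$. We have $\rho(x,r)\log2\le\bar M(2r)$ and $\bar M(r)-\bar M(\theta r)\le\rho(x,r)\log(1/\theta)$. A small fixed $\theta$ gives $\bar M(r)\asymp\rho(x,r)$. Since $M(x+ir)/r$ is nonincreasing, we obtain (b) for $\rho$.

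The continuity estimate in (a) follows from (b) if $\dist(z,\F)\le2\sqrt\theta\,r$, and from the gradient estimate for harmonic functions otherwise. The lower bound for $\sigma$ is the doubling property. For the upper bound, note that $\F$ meets every annulus $r/C\le|t-x|\le r/2$. By doubling, a small interval about such a point carries a fixed part of $\sigma(x,r)$. Iterate, and decrease $\alpha$ if necessary.

By Lemma \ref{lem:bhp}, the function $g(z,\zeta)/(M(z)M(\zeta))$ satisfies a scale invariant Harnack inequality in each variable, on the closed upper half-plane away from the other variable. Let $\zeta=x+ir$, $\Im z\ge0$ and $R=r+|z-x|\asymp|z-\zeta|$. We can move $(z,\zeta)$ to $(x+2iR,x+iR)$ along paths of length $O(R)$, keeping the two points at distance $\gtrsim R$. At the final position $g\asymp1$, by comparison with the half-plane and with the complement of $\F\cap B(x,R)$. This proves (c).

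The Riesz measure of $g(z,\cdot)$ on $\F$ is $2\omega_z$. By Lemma \ref{lem:bhp}, its density with respect to $\rho$ at $t$ is $\lim_{s\to0}g(z,t+is)/M(t+is)$. By (c), this is comparable to $M(z)/\rho(t,|z-t|)^2$, which gives the first part of (d). The second part follows from Lemma \ref{lem:bhp}.
\end{proof}

We will often use (a) and (b) without comment. Since $\rho$ has no atoms,
\begin{equation}\label{eq:push}
\int\Psi\big(\rho(x,|t-x|)\big)\,d\rho(t)=\int_0^\infty\Psi(p)\,dp,\qquad\Psi\ge0.
\end{equation}
Let $\nu\in\{\rho,\sigma\}$, let $I$ be centered on $\F$, and let $U\subset I$ be compact. By (b),
\begin{equation}\label{eq:frostman}
\sup_{z\in I}\int_I\log\frac{|I|}{|z-t|}\,d\nu(t)\lesssim\nu(I),\qquad\text{hence}\qquad\nu(U)\lesssim\frac{\nu(I)}{\log(|I|/\capa U)}.
\end{equation}
In particular, $\sigma$ itself has no thin intervals when $c$ is small.

The last lemma of this section is a selection argument of the kind associated with Beurling's minimum principle \cite{Beu}.

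\begin{lemma}\label{lem:select}
Every finite family of disjoint intervals $J=B(x_J,r_J)$ with $x_J\in\F$ has a subfamily $\mathcal J$ which carries at least half of $\sum\rho(J)^2$ and satisfies
\begin{equation}\label{eq:select}
\sum_{J\in\mathcal J}\frac{\rho(J)^2}{\rho(x_J,r_J+|z-x_J|)^2}\lesssim1,\qquad z\in\bbC.
\end{equation}
\end{lemma}

\begin{proof}
For two intervals put $s=r_J+r_{J'}+|x_J-x_{J'}|$ and $p(J,J')=\rho(x_J,s)+\rho(x_{J'},s)$. Let $\Sigma_J=\sum_{J'}\rho(J')^2/p(J,J')^2$. By \eqref{eq:push}, the terms with $\rho(J')\le\rho(J)$ add up to at most
\[
\rho(J)\int\frac{d\rho(t)}{\rho(x_J,r_J+|t-x_J|)^2}\le2.
\]
By symmetry, $\sum\rho(J)^2\Sigma_J\le4\sum\rho(J)^2$. So $\mathcal J=\{J:\Sigma_J\le8\}$ carries at least half of the sum. Given $z$, choose $J\in\mathcal J$ minimizing $r_J+|z-x_J|$. For all $J'\in\mathcal J$ we then have $s\le2(r_{J'}+|z-x_{J'}|)$. Hence the sum in \eqref{eq:select} is at most $C\Sigma_J$.
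\end{proof}

\section{Christoffel--Darboux kernels and thin intervals}\label{sec:kernel}

From here through the proof of Theorem \ref{thm:general}, its assumptions are in force. The letter $\nu$ stands for $\mu$ or $\sigma$. When $\nu=\sigma$, we read $\E=\F$ and $w=\gamma=1$. By \eqref{eq:deriv}, doubling, and $\int(1+t^2)^{-1}d\nu<\infty$, there is an integer $q\ge1$ such that
\begin{equation}\label{eq:tail}
\int\Big(\frac r{r+|t-\xi|}\Big)^{2q}d\nu(t)\lesssim\sigma(\xi,r),\qquad\xi\in X,\ 0<r\le1.
\end{equation}
Put
\[
\ell(z)=\log\frac{(2+|z|)^2}{|\Im z|},\qquad\ell_{x,r}(z)=\ell\Big(\frac{z-x}r\Big).
\]
If $H$ is a Herglotz function and $z\in\bbC_+$, the Schwarz--Pick lemma gives
\begin{equation}\label{eq:pick}
\Big|\log\frac{|H(z)|}{|H(x+ir)|}\Big|\le\ell_{x,r}(z),\qquad\Big|\log\frac{\Im H(z)}{\Im H(x+ir)}\Big|\le\ell_{x,r}(z).
\end{equation}
Our trial functions come from discretizing the Martin measure, as is commonly done with equilibrium measures.

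\begin{lemma}\label{lem:peak}
There is a constant $A$ with the following property. If $x\in\F$ and $a\rho(x,r)=1$, there is a real entire $G\in S_a$, with only real zeros, such that $G(x)=1$ and
\[
|G(t)|\le\frac{Ar}{r+|t-x|}\quad(t\in\F),\qquad\big|\log|G(z)|-aM(z)\big|\le A\ell_{x,r}(z)\quad(z\notin\bbR).
\]
\end{lemma}

\begin{proof}
Fix $z_*<\min\F$. For $j\ge1$ choose $t_j\in\F$ with $a\rho((-\infty,t_j])=j$, and let $f(z)=\prod_j\frac{t_j-z}{t_j-z_*}$. Since $t_j\sim(\pi j/a)^2$, the function $f(k^2)$ has exponential type $a$. We have $M(z)=M(z_*)+\int\log|\frac{t-z}{t-z_*}|\,d\rho(t)$. Integration by parts gives
\[
\log|f(z)|-aM(z)=\text{const}+\Re\int_{\min\F}^\infty\Big(\frac1{t-z}-\frac1{t-z_*}\Big)\varphi(t)\,dt,\qquad0\le\varphi\le1.
\]
The right side is $\log|H(z)|$ for a Herglotz function $H$. By \eqref{eq:pick},
\begin{equation}\label{eq:atom}
\Big|\log\frac{|f(z)|}{|f(x+ir)|}-aM(z)\Big|\le\ell_{x,r}(z)+C.
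\end{equation}
For $t\in\F$ let $R=1+|t-x|/r$ and $y=rR^{-1/\alpha}$. Then $aM(t+iy)\lesssim1$, so
\[
|f(t)|\le|f(t+iy)|\lesssim R^{2+1/\alpha}|f(x+ir)|.
\]

Fix an integer $j_0\ge3+1/\alpha$, and choose $r'\asymp r$ with $a\rho(x,r')=j_0+1$. The interval $B(x,r')$ contains between $j_0$ and $j_0+2$ of the $t_j$. Divide $f$ by the corresponding factors $(z-t_j)/r$ and call the result $f_1$. Since $B(x,s)$ contains $O(s/r)$ zeros for $s\ge r$,
\[
0\le\log\frac{|f_1(x+ir)|}{|f_1(x)|}\le\sum_{|t_j-x|>r'}\frac{r^2}{(t_j-x)^2}\lesssim1.
\]
Thus $|f_1(x)|\asymp|f(x+ir)|$. The function $G=f_1/f_1(x)$ satisfies the second estimate by \eqref{eq:atom}. It satisfies the first for $|t-x|\ge2r'$ by the choice of $j_0$. For $|t-x|<2r'$ use $|G(t)|\le|G(t+ir)|\lesssim1$. The decay on $\F$ shows that $G\in S_a$.
\end{proof}

\begin{lemma}\label{lem:root}
For $L\ge1$, the space $S_L$ with the norm of $L^2(\nu)$ is a de Branges space. Its kernel $K^\nu_L$ satisfies $K_L^\mu=K_L$ and $K^\sigma_L(\xi,\xi)=1/\lambda_L^\sigma(\xi)$. For $z\in\bbC_+$,
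\[
M_\E(z)\le\liminf_{L\to\infty}\frac{\log K^\nu_L(z,z)}{2L}\le\limsup_{L\to\infty}\frac{\log K^\nu_L(z,z)}{2L}<\infty.
\]
The relation
\begin{equation}\label{eq:root}
\lim_{L\to\infty}\frac{\log K^\nu_L(z,z)}{2L}=M_\E(z)\quad\text{for all }z\in\bbC_+
\end{equation}
holds for $\nu=\sigma$. For $\nu=\mu$ it holds if and only if $V$ is regular.
\end{lemma}

\begin{proof}
For $\nu=\mu$, the first assertions are in \cite{Rem}; see \cite[Section 3]{Ei}. Let $u$ be the Dirichlet solution. By \cite[Theorems 1.3 and 1.5]{EL}, $\liminf x^{-1}\log|u(x,z)|\ge M_\E(z)$ on $\bbC_+$, and $V$ is regular if and only if the upper limit is at most $M_\E(z)$ there. These statements pass to $v$, because $u/v\to m\ne0$. They pass to $K_L$, because \eqref{eq:V} implies $|v(x,z)|^2\le C_z\int_x^{x+1}|v(s,z)|^2ds$. Finiteness of the upper limit also follows from \eqref{eq:V}.

Let $\nu=\sigma$ and $P\in S_L$, and let $|P|$ attain its maximum over $\F$ at $t_0$. The Phragm\'en--Lindel\"of principle gives $|P|\le|P(t_0)|e^{LM}$. If $L\rho(t_0,s)=1$, Cauchy's estimate then gives $|P|\ge|P(t_0)|/2$ on $B(t_0,s/C)$. Intervals centered on $\F$ of $\rho$-measure $1$ have $\sigma$-measure $\gtrsim1$. So Lemma \ref{lem:martin}(b) gives $\sigma(t_0,s/C)\gtrsim L^{-C}$, and
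\[
|P(z)|\lesssim L^Ce^{LM(z)}\|P\|_{L^2(\sigma)}.
\]
Since $d\sigma\asymp t^{-1/2}dt$ near $+\infty$, the norm is equivalent to that of $P(k^2)$ in $L^2(dk)$. The de Branges axioms follow, as does the upper bound in \eqref{eq:root}. The lower bound follows by testing with the function of Lemma \ref{lem:peak} for $a=L$.
\end{proof}

For $\Im\zeta\ge0$, the function $K_L^\nu(\cdot,\zeta)$ has order at most $1/2$ and no zeros in $\bbC_+$. Hence $K_L^\nu(\zeta,\zeta)\le|K^\nu_L(\zeta+is,\zeta)|$ for $s\ge0$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:mono}
K_L^\nu(x+iy,x+iy)\text{ is a nondecreasing function of }|y|.
\end{equation}

The next two lemmas show that a thin interval makes the kernel exponentially large on $\F$, and conversely.

\begin{lemma}\label{lem:thinlarge}
There are $c_0,C_1>0$ with the following property. Let $\xi\in X$, and let $I$ be $(L,c_0)$-thin with $|I|\le d_I\le1$ and $N=L\rho(I)\ge q$. Then there is $x_0\in\F$ with $B(x_0,|I|/8)\subset I$ and
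\[
K_{C_1L}(x_0,x_0)\gtrsim e^N/\sigma(\xi,d_I).
\]
\end{lemma}

\begin{proof}
Let $c_0\le1/4$. Enlarging $U$ slightly, we may assume that it consists of $N'\in[1,N]$ nondegenerate intervals and that $\capa U\le2c_0|I|$. Let $T$ be its monic Chebyshev polynomial of degree $k=\lceil2N\rceil$. The Totik--Widom bound of \cite{CSZ} states that $\max_U|T|\le2e^{\Sigma}(\capa U)^k$, where $\Sigma$ is the sum of the $N'-1$ critical values of the Green function of $\bbC\setminus U$ with pole at $\infty$. Each of these values is at most $\log(|I|/\capa U)$. Therefore
\[
\max_U|T|\le(2c_0)^{k/2}|I|^k.
\]
The part of $\F$ in the middle half of $I$ has capacity at least $c_1|I|$, with $c_1$ depending only on $\F$. So it contains a point $x_1$ with $|T(x_1)|\ge(c_1|I|)^k$. Also, $|T(t)|\le(|I|+|t-x_1|)^k$ for all real $t$.

Take $G$ from Lemma \ref{lem:peak} with $x=x_1$ and $r=\theta|I|$, and put $P=TG^{2k}/T(x_1)$. If $c_0$ and $\theta$ are small in terms of $A$ and $c_1$, then
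\[
|P|\le e^{-k}\ \text{ on }U\cap\F,\qquad|P(t)|\le e^{-k}\Big(\frac{|I|}{8|t-x_1|}\Big)^k\ \text{ for }t\in\F,\ |t-x_1|\ge\frac{|I|}8.
\]
We have $P\in S_{C_1L}$, because $2k/\rho(x_1,\theta|I|)\lesssim L$. As $P(x_1)=1$, the maximum of $|P|$ on $\F$ is attained at a point $x_0$ with $|x_0-x_1|<|I|/8$. Use thinness on $I\setminus U$ and \eqref{eq:tail} with $r=d_I$ elsewhere. This gives $\int|P|^2d\mu\lesssim e^{-N}\sigma(\xi,d_I)|P(x_0)|^2$.
\end{proof}

\begin{lemma}\label{lem:largethin}
For $c,\e_1\in(0,1)$ there are $C_2,N_0$ and $\eta\in(0,1/4)$ with the following property. Let $x\in\F$, $J=B(x,r)$ and $N\ge N_0$. Let $P$ be entire, with
\[
\sup_{D(x,3r)}|P|\le e^N,\qquad\int_J|P|^2d\nu\le e^{\e_1N/2}\sigma(J),\qquad|P(x)|\ge e^{\e_1N}.
\]
Then $J$ contains an interval of radius $\eta r$ which is $(L',c)$-thin for $\nu$, where $L'=C_2N/\rho(J)$.
\end{lemma}

\begin{proof}
We choose $\theta\in(0,1/4)$, $C_2$, $\eta\le\theta/10$ and $N_0$, in this order. The Taylor polynomial $Q$ of $P$ at $x$ of degree $\lfloor N\rfloor$ satisfies $|P-Q|\le\frac32(e/3)^N\le1$ on $J$. The set $U=\{t\in J:|Q(t)|\le e^{\e_1N/2}\}$ has at most $N$ components, and
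\[
\nu(J\setminus U)\le4e^{-\e_1N/2}\sigma(J).
\]

Take a maximal family of disjoint intervals $I_j$ of radius $\eta r$ centered on $\F\cap B(x,r/2)$. Their doubles cover this set. The sets $U\cap I_j$ have at most $N+1/\eta\le2N$ components in total. Call $I_j$ good if $U\cap I_j$ has at most $cL'\rho(I_j)$ components. The other intervals have total $\rho$-measure at most $2\rho(J)/(cC_2)$. So if $C_2$ is large, then for all $s\in[\theta r,r/4]$
\begin{equation}\label{eq:good}
\sum_{I_j\subset B(x,s)\text{ good}}\rho(I_j)\gtrsim\rho(x,s),
\end{equation}
with a constant independent of $\theta$. For small $\eta$ we have $L'\rho(I_j)\le\e_1N/4$. For large $N_0$ it follows that $\nu(I_j\setminus U)\le c\,\sigma(I_j)e^{-L'\rho(I_j)}$.

Suppose that no $I_j$ is thin. Then $\capa(U\cap I_j)>c|I_j|$ for good $I_j$. The equilibrium measure $\pi_j$ of $U\cap I_j$ therefore satisfies
\[
\int\log\frac{2s}{|z-t|}\,d\pi_j(t)\le\log\frac{2s}{\max\{c|I_j|,\dist(z,I_j)\}}\le\log\frac{2s}{|z-t'|}+\log\Big(1+\frac1c\Big)
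\]
for every $t'\in I_j$. Form $\sum\rho(I_j)\pi_j$ over the intervals in \eqref{eq:good}, and normalize it to a probability measure. By \eqref{eq:frostman}, its potential with kernel $\log(2s/|z-t|)$ is bounded on $B(x,s)$. Hence $\capa(U\cap B(x,s))\ge c's$ for $\theta r\le s\le r/4$, where $c'$ depends only on $c$ and $\F$.

Thus the Green function $g_U$ with pole at $\infty$ is bounded on $D(x,r)$ in terms of $c'$. Iterating \eqref{eq:thick} gives $g_U(x)\le\e_1/4$ if $\theta$ is small. By the Bernstein--Walsh inequality, $|Q(x)|\le e^{3\e_1N/4}$. For large $N_0$ this contradicts $|P(x)|\ge e^{\e_1N}$.
\end{proof}

\section{Growth at the microscopic scale}\label{sec:growth}

Let $\xi_n\to\xi$ in $X$ and $L_n\to\infty$. Choose $r_n$ so that $L_n\rho(\xi_n,r_n)$ is a positive constant independent of $n$; other constants may depend on it. Put
\[
b_n=w(\xi_n)\sigma(\xi_n,r_n),\qquad\kappa_n(z)=\tfrac12\log\big(b_nK^\nu_{L_n}(z,z)\big),\qquad\ell_n=\ell_{\xi_n,r_n}.
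\]
The function $\kappa_n$ is the supremum of $\log|P|$ over $P\in S_{L_n}$ with $\int|P|^2d\nu\le b_n$. It is continuous, symmetric and subharmonic. Both $\log r_n$ and $\log b_n$ are $O(\log L_n)$.

\begin{definition}
The sequence $\kappa_n$ has \emph{lower rate} $\tau$ if there is $C$ such that, for every $R$ and all large $n$,
\[
\kappa_n\ge\tau L_nM-C\ell_n\quad\text{on }D(\xi_n,Rr_n)\setminus\bbR.
\]
It has \emph{upper rate} $\tau$ if, for every $\e>0$, every $R\ge R(\e)$ and all large $n$,
\[
\kappa_n\le\tau L_nM+\e L_n\rho(\xi_n,Rr_n)\quad\text{on }D(\xi_n,Rr_n).
\]
\end{definition}

\begin{lemma}\label{lem:harm}
We have $\kappa_n(\xi_n)\ge-C$ and $\kappa_n\ge-C\ell_n$. There are symmetric harmonic functions $h_n$ on $\Omega$ such that $|h_n-\kappa_n|\le C\ell_n$ off $\bbR$, and $h_n\ge0$ on $\Omega_n=\{L_nM>1\}$.
\end{lemma}

\begin{proof}
For the lower bounds, take $G$ from Lemma \ref{lem:peak} with $x=\xi_n$ and $a=L_n/q$. Test with $G^q$ and use \eqref{eq:tail}.

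The kernel of a de Branges space has the form
\[
K^\nu_{L_n}(z,\zeta)=\frac{\mathsf B(z)\mathsf A(\bar\zeta)-\mathsf A(z)\mathsf B(\bar\zeta)}{z-\bar\zeta},
\]
where $\mathsf A,\mathsf B$ are real entire functions and $\mathsf B/\mathsf A$ is Herglotz. They have no common zeros, since the diagonal is positive. So the zeros of $\mathsf A$ are real and simple. The kernels at two zeros $t_1\ne t_2$ are orthogonal, which means that $\int\frac{\mathsf A(t)^2}{(t-t_1)(t-t_2)}d\nu(t)=0$. Hence each component of $\bbR\setminus\F$ contains at most one zero.

Let $Z$ be the union of the segments joining these zeros to the right endpoints of their components. The function $H(z)=\exp\int_Z\frac{dt}{t-z}$ is Herglotz or constant, and $\log|\mathsf AH|$ is harmonic in $\Omega$. Add a constant to it to obtain a function $u_n$ equal to $\kappa_n$ at $\xi_n+ir_n$. Since $K^\nu_{L_n}(z,z)=|\mathsf A|^2\Im(\mathsf B/\mathsf A)/\Im z$, \eqref{eq:pick} gives $|u_n-\kappa_n|\le2\ell_n$. In particular $u_n\ge-C\ell_n$.

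Let $z\in\Omega_n$ and $R=|z-\xi_n|/r_n$. Lemma \ref{lem:martin} gives $R\gtrsim1$ and $\dist(z,\F)\gtrsim r_nR^{1-1/\alpha}$. Averaging $u_n$ over the disc of radius $\dist(z,\F)/2$ about $z$ yields $u_n(z)\ge-C\log(CR)$. We take $h_n(z)=u_n(z)+C\log(C|z-\xi_n|/r_n)$.
\end{proof}

\begin{proposition}\label{prop:lower}
\begin{enumerate}[(a)]
\item A subsequence of $\kappa_n$ has every lower rate $\tau\in(0,\gamma(\xi))$.
\item Let $\nu=\mu$. If $V$ is not regular, or if \eqref{eq:W} fails, then $\xi_n$ and $L_n$ can be chosen so that $\kappa_n$ has a lower rate larger than $\gamma(\xi)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) By Lemmas \ref{lem:root} and \ref{lem:harm}, a subsequence of $h_n/L_n$ converges locally uniformly in $\Omega$ to a harmonic function $h\ge M_\E$. Let $0<\tau<\tau'<\liminf_{z\to\xi}h/M$, and choose $\delta$ so that $h\ge\tau'M$ on $D(\xi,2\delta)\setminus\F$.

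On $\partial D(\xi,\delta)\cap\Omega_n$ we have $h_n\ge\tau'L_nM-o(L_n)$. This follows from uniform convergence where $M$ is bounded away from zero, and from $h_n\ge0$ elsewhere. On $\partial\Omega_n$ we have $h_n\ge0=\tau'(L_nM-1)$. The minimum principle gives $h_n\ge\tau'(L_nM-1)-o(L_n)\chi_{\xi,\delta}$ on $\Omega_n\cap D(\xi,\delta)$. By Lemma \ref{lem:martin}(d), for large $n$,
\begin{equation}\label{eq:excess}
h_n^*:=h_n-\tau L_nM+\tau'\ge0\quad\text{on }\Omega_n\cap D(\xi,\delta/2).
\end{equation}
Outside $\Omega_n$ we have $L_nM\le1$ and $\kappa_n\ge-C\ell_n$. So $\tau$ is a lower rate.

(b) If $V$ is not regular, Lemma \ref{lem:root} allows us to choose $L_n$ so that $h\ne M_\E$. Then $h-M_\E$ is positive and harmonic in $\Omega$. By Lemma \ref{lem:bhp} it is $\gtrsim M$ near $\xi$, so the argument above applies with some $\tau>\gamma(\xi)$.

Now suppose that \eqref{eq:W} fails. Then there are $\delta_n\to0$, $L_n'\to\infty$, $\xi_n\to\xi$, and families admissible for $W(\xi_n;L_n',c_0,\delta_n)$ whose sums are bounded away from zero. Put $L_n=C_1L_n'$ and $N_I=L_n'\rho(I)$. By \eqref{eq:push}, the intervals with $N_I^2<L_n'\rho(\xi_n,d_I)$ contribute $O(\delta_n^{1/2})$, and we discard them. For the remaining intervals, $N_I\ge\delta_n^{-1/2}$. By Lemma \ref{lem:martin}(b), the ratios
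\[
d_I/r_n,\qquad d_I/|I|,\qquad\sigma(\xi_n,d_I)/b_n
\]
are $O(N_I^C)$. Moreover, $d_I\to0$ and $d_I/r_n\to\infty$ uniformly in $I$.

For each $I$ take $x_0$ from Lemma \ref{lem:thinlarge}. Set $J=B(x_0,\eta|I|)\subset I$ and $\zeta_J=x_0+i\eta|I|$, where $\eta\le1/8$ is fixed. By \eqref{eq:mono} and Lemma \ref{lem:harm}, $h_n(\zeta_J)\ge N_I/2-O(\log N_I)$. On the other hand, $L_nM(\zeta_J)\lesssim\eta^\alpha N_I$. So for small $\eta$ and large $n$,
\begin{equation}\label{eq:top}
h_n(\zeta_J)\ge(\gamma(\xi)+1)L_nM(\zeta_J).
\end{equation}

Each term $\rho(J)^2/\rho(\xi_n,d_J)^2$ is bounded. After discarding further intervals we may therefore assume that
\begin{equation}\label{eq:sumone}
\sum_J\frac{\rho(J)^2}{\rho(\xi_n,d_J)^2}\asymp1.
\end{equation}
Apply Lemma \ref{lem:select} to each group $2^j\le d_J<2^{j+1}$, and keep only the selected intervals. This preserves \eqref{eq:sumone}. It also gives \eqref{eq:select} for the whole family. Indeed, for given $z$ we have $|z-x_J|\ge d_J/2$ outside at most three groups, and these terms are controlled by \eqref{eq:sumone}.

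Let $\Pi_n=L_n\sum_J\rho(J)g(\cdot,\zeta_J)$. Remove the discs $D(\zeta_J,r_J/2)$ and their reflections from $\Omega_n\cap D(\xi,\delta/2)$. By Lemma \ref{lem:martin}(c) and \eqref{eq:select}, $\Pi_n\lesssim L_nM$ on the remaining set. On the three parts of its boundary we have the following.
\begin{itemize}
\item On $\partial\Omega_n$, $\Pi_n\lesssim1$.
\item On the outer circle, $\Pi_n=o(L_n)M$, because $\sum\rho(J)^2\to0$.
\item On the small circles, $h_n^*\gtrsim L_nM$ for any $\tau<\gamma(\xi)$. This follows from \eqref{eq:excess}, \eqref{eq:top} and Harnack's inequality in $D(\zeta_J,3r_J/4)$, which lies in $\Omega_n$ for large $n$.
\end{itemize}
The minimum principle gives $h_n^*+1+o(L_n)M\gtrsim\Pi_n$. On $D(\xi_n,Rr_n)$ we have $\Pi_n\gtrsim L_nM$ for large $n$, by Lemma \ref{lem:martin}(c) and \eqref{eq:sumone}. The implied constants depend neither on $R$ nor on $\tau$. Thus $\tau+c'$ is a lower rate, with $c'>0$ independent of $\tau<\gamma(\xi)$. Take $\tau$ close to $\gamma(\xi)$.
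\end{proof}

\begin{proposition}\label{prop:upper}
If $\nu$ satisfies \eqref{eq:root} and \eqref{eq:W}, then $\kappa_n$ has upper rate $\gamma=\gamma(\xi)$.
\end{proposition}

\begin{proof}
We will twice use the following consequence of \eqref{eq:mono} and Lemma \ref{lem:martin}(a). Suppose that $\kappa_n/L_n\le\gamma M+\e\rho(\xi_n,r)$ on the part of $D(\xi_n,2r)$ where $|\Im z|\ge\theta r$. Then the same inequality holds on all of $D(\xi_n,r)$, with $\e+C\theta^{\alpha/2}$ in place of $\e$.

\emph{Step 1: the macroscopic bound.} For $\e'>0$, the function $M_\E-(\gamma-\e')M$ is positive in $\Omega$ near $\xi$, and its quotient by $M$ has lower limit $\e'$ at $\xi$. By Lemma \ref{lem:bhp}, its value at $\xi+i\delta$ is $\lesssim\e'\rho(\xi,\delta)$ for all small $\delta$. Also, $\kappa_n/L_n\to M_\E$ locally uniformly in $\bbC_+$, by \eqref{eq:root} and Lemma \ref{lem:harm}. Apply Harnack's inequality and the observation above, choosing first $\theta$ and then $\e'$. We find that for every $\e_0>0$, all small $\delta$ and all large $n$,
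\begin{equation}\label{eq:macro}
\kappa_n/L_n\le\gamma M+\e_0\rho(\xi_n,\delta)\quad\text{on }\overline{D(\xi_n,\delta)}.
\end{equation}
Let $\phi=\kappa_n^+/L_n$ on $\F\cap B(\xi_n,\delta)$ and $\phi=0$ elsewhere. Put
\[
\cP(x,r)=\int\frac{\phi(t)\,d\rho(t)}{\rho(x,r+|t-x|)^2}.
\]
This is continuous and nonincreasing in $r$. The maximum principle and Lemma \ref{lem:martin}(d) give
\begin{equation}\label{eq:max}
\kappa_n(z)/L_n\le(\gamma+C\e_0)M(z)+\int\phi\,d\omega_z,\qquad z\in D(\xi_n,\delta/2)\setminus\F,
\end{equation}
and $\int\phi\,d\omega_{x+ir}\lesssim\rho(x,r)\cP(x,r)$ for $x\in\F$. If $\e_0\le1$ and $D(x,6r)\subset D(\xi_n,\delta/2)$, then \eqref{eq:mono} and Harnack's inequality yield
\begin{equation}\label{eq:disc}
\kappa_n\lesssim(1+\cP(x,r))L_n\rho(x,r)\quad\text{on }D(x,3r).
\end{equation}

We claim that for every $\e\in(0,1)$ there are $\e_0\le\e$, $\delta$ and $R_0$ such that, for all large $n$,
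\begin{equation}\label{eq:claim}
\cP(\xi_n,R_0r_n)\le\e.
\end{equation}
This implies the proposition. Indeed, for $R\ge R_0$, \eqref{eq:max} then gives $\kappa_n/L_n\le\gamma M+C_\theta\e\rho(\xi_n,Rr_n)$ on the part of $D(\xi_n,2Rr_n)$ where $|\Im z|\ge\theta Rr_n$. We apply the observation again.

\emph{Step 2: reduction to intermediate distances.} Write $d(t)=|t-\xi_n|$ and $p(t)=\rho(\xi_n,d(t))$. By \eqref{eq:macro}, $\cP(\xi_n,\delta/20)\lesssim\e_0$. So if $\e_0$ is small and \eqref{eq:claim} fails, then $\cP(\xi_n,a)=\e$ for some $a\in[R_0r_n,\delta/20]$.

In this integral, the points with $d(t)\ge\delta/20$ contribute $O(\e_0)$, by \eqref{eq:macro}. Those with $d(t)\le\theta a$ contribute $O(\theta^\alpha)$, by \eqref{eq:disc}. Fix $\e_0$ and $\theta$, depending on $\e$, so that each contribution is at most $\e/4$. Then
\begin{equation}\label{eq:middle}
\int_Y\frac{\phi\,d\rho}{p^2}\ge\frac\e2,\qquad Y=\{t\in\F:\theta a\le d(t)\le\delta/20\}.
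\end{equation}
We show that this is impossible for small $\delta$ and large $R_0$ and $n$.

\emph{Step 3: a stopping argument.} We have $\cP(\xi_n,\theta a)\lesssim\theta^{-2}$. Let $\Lambda$ be a large fixed multiple of $\theta^{-2}$, so that $\cP(t,d(t)/2)<\Lambda$ on $Y$. For $t\in Y$, let $r(t)$ be the largest $r\le d(t)/2$ for which
\[
\cP(t,r)\ge\Lambda\quad\text{or}\quad L_n\rho(t,r)\le(L_np(t))^{1/2}.
\]
Put $J(t)=B(t,r(t))$. By continuity, $\cP(t,r(t))\le\Lambda$. So \eqref{eq:disc} gives
\[
\kappa_n\le N(t):=C_3L_n\rho(J(t))\quad\text{on }D(t,3r(t)),
\]
where $C_3\ge1$ depends on $\e$. Let $\e_1\in(0,1)$ and split $Y$ into three sets:
\begin{itemize}
\item $Y_1$ consists of the points with $L_n\rho(J(t))\le(L_np(t))^{1/2}$;
\item $Y_2$ consists of the other points with $\kappa_n(t)\le\e_1N(t)$;
\item $Y_3$ is the rest.
\end{itemize}
By \eqref{eq:push}, $Y_1$ contributes $O(C_3(\theta R_0)^{-\alpha/2})$ to \eqref{eq:middle}.

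For $i=2,3$, Vitali's lemma gives a finite disjoint family $\mathcal J_i$ of intervals $J(t)$, $t\in Y_i$, such that every such $J(t)$ meets a member of $\mathcal J_i$ of at least half its length. Put $\Sigma_i=\sum_{J\in\mathcal J_i}\rho(J)^2/p(x_J)^2$. By doubling, $Y_2$ contributes $O(\e_1C_3\Sigma_2)$ and $Y_3$ contributes $O(C_3\Sigma_3)$.

To bound $\Sigma_2$, consider the $J\in\mathcal J_2$ with $s\le d_J<2s$, where $s=2^j\theta a$. Each has $\cP(x_J,r_J)=\Lambda$. The points with $d(t)\notin[s/2,4s]$ contribute at most $C\cP(\xi_n,s)$ to this integral. This is at most $\Lambda/2$ if $\Lambda$ was chosen large enough. Multiply by $\rho(J)^2$ and sum over the subfamily given by Lemma \ref{lem:select}. We obtain
\[
\Lambda\sum_{s\le d_J<2s}\rho(J)^2\lesssim\int_{s/2\le d(t)\le4s}\phi\,d\rho.
\]
Dividing by $\rho(\xi_n,s)^2$ and summing over $j\ge0$ gives $\Lambda\Sigma_2\lesssim\cP(\xi_n,\theta a)$. Hence $\Sigma_2\lesssim1$. Fix $\e_1$ so that $Y_2$ contributes at most $\e/8$.

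Let $c<1$ be a constant for which \eqref{eq:W} holds, and take $C_2,N_0,\eta$ from Lemma \ref{lem:largethin}. For $t\in Y_3$ choose $P\in S_{L_n}$ with $\int|P|^2d\nu=b_n$ and $|P(t)|=e^{\kappa_n(t)}$. Since $t\notin Y_1$, we have $p(t)/\rho(J(t))\le N(t)$ and $N(t)\gtrsim(\theta R_0)^{\alpha/2}$. For $\theta R_0\ge1$ the first bound gives $b_n\lesssim\sigma(\xi_n,d(t))\lesssim N(t)^C\sigma(J(t))$. So Lemma \ref{lem:largethin} applies when $R_0$ is large.

Each $J\in\mathcal J_3$ therefore contains a $(C_2C_3L_n,c)$-thin interval of radius $\eta r_J$. These intervals are disjoint. Given $\delta'>0$, they are admissible for $W(\xi_n;C_2C_3L_n,c,\delta')$ once $\delta$ is small and $R_0$ is large. Thus
\[
\Sigma_3\lesssim\eta^{-2}\,W(\xi_n;C_2C_3L_n,c,\delta').
\]
By \eqref{eq:W}, we can choose $\delta'$, and then $\delta$ and $R_0$, so that $Y_1$ and $Y_3$ contribute at most $\e/8$ each for large $n$. This contradicts \eqref{eq:middle}.
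\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

It remains to show that a larger rate forces a larger kernel at $\xi_n$. The Cauchy transform argument below is adapted from de Branges \cite{dB}.

\begin{lemma}\label{lem:compare}
Let $\kappa_n$ and $\tilde\kappa_n$ correspond to $(\nu,L_n)$ and $(\tilde\nu,\tilde L_n)$, where $\nu,\tilde\nu\in\{\mu,\sigma\}$, with the same $\xi_n$ and $r_n$. Suppose that $\kappa_n$ has lower rate $\tau$, that $\tilde\kappa_n$ has upper rate $\tilde\tau$, and that $\tilde\tau\tilde L_n<\tau L_n$. Then $\tilde\kappa_n(\xi_n)<\kappa_n(\xi_n)$ for all large $n$.
\end{lemma}

\begin{proof}
The ratio $\tilde L_n/L_n$ is constant. Fix $\e\in(0,1)$ with $\tilde\tau\tilde L_n\le(\tau-3\e)L_n$. Suppose that $\kappa_n(\xi_n)\le\tilde\kappa_n(\xi_n)$ along a subsequence. We pass to further subsequences freely, and pull everything back by $z\mapsto\xi_n+r_nz$.

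\emph{Limits.} The measures $\nu_n=\nu(\xi_n+r_n\,\cdot)/b_n$ and their analogs $\tilde\nu_n$ converge vaguely, and by \eqref{eq:deriv} they have the same limit $\nu_\infty$. By Lemma \ref{lem:martin}(b), $\nu_\infty$ charges every punctured neighborhood of $0$. The functions $L_nM(\xi_n+r_nz)$ converge off $\bbR$ to a function $M_\infty\ge0$ with $y^\alpha\lesssim M_\infty(iy)\lesssim y$ for $y\ge1$.

Let $k_n(z)=b_nK^\nu_{L_n}(\xi_n+r_nz,\xi_n)$, and define $\tilde k_n$ in the same way. Then $\int k_n^2\,d\nu_n=k_n(0)\le\tilde k_n(0)$. By the upper rate and the Cauchy--Schwarz inequality, $\tilde k_n$ converges to a real entire function $\tilde k$ with
\[
\log|\tilde k(z)|\le(\tau-3\e)M_\infty(z)+o(M_\infty(i|z|)),\qquad z\to\infty.
\]
We have $\int\tilde k^2d\nu_\infty\le\tilde k(0)$, and $\tilde k(0)>0$ by Lemma \ref{lem:harm}. The measures $k_n\,d\nu_n$ converge vaguely to $k\,d\nu_\infty$, where $k$ is real and $\int k^2d\nu_\infty\le\tilde k(0)$.

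Let $G_n$ be the pullback of the $q$-th power of the function in Lemma \ref{lem:peak}, with $x=\xi_n$ and $a=\e L_n/q$. The norms of $G_n$ in $L^2(\nu_n)$ are bounded, by \eqref{eq:tail}. The $G_n$ converge to a real entire function $G$ with only real zeros. It satisfies $G(0)=1$, $\log|G|\le\e M_\infty+C\ell$, and $|G(t)|\lesssim(1+|t|)^{-1}$ on $\supp\nu_\infty$.

\emph{A reproducing formula.} For $P$ in the pullback of $S_{L_n}$ and $z\notin\bbR$, put
\[
\cC_nP(z)=\int\frac{P(t)k_n(t)}{t-z}\,d\nu_n(t)+\frac{P(0)}z.
\]
Define $\cC$ in the same way from $k$ and $\nu_\infty$. Apply the reproducing property of $k_n$ to $t\mapsto(P(t)P_1(z)-P_1(t)P(z))/(t-z)$. It shows that $P_1\cC_nP=P\,\cC_nP_1$. So $\cC_nP=P\psi_n$ for a function $\psi_n$ independent of $P$. Choosing $P$ extremal at $z$ gives
\[
|\psi_n(z)|\lesssim|\Im z|^{-1}e^{-\kappa_n(\xi_n+r_nz)}.
\]
The part of $\cC_nG_n(z)$ coming from $|t|>R$ is $O(1/R)$ for large $R$, uniformly in $n$. Hence $\psi_n\to\psi=\cC G/G$. By the lower rate, $\log|\psi|\le-\tau M_\infty+C\ell$.

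Now let $P$ be either $\tilde k$ or $z^2G^2\tilde k$. Both lie in $L^2(\nu_\infty)$, and
\begin{equation}\label{eq:decay}
\log|P\psi|\le-\e M_\infty+C\ell+o(M_\infty(i|z|)).
\end{equation}
Put $\Phi=\cC P-P\psi$. The function $G\Phi=G\,\cC P-P\,\cC G$ is entire, since it is given by difference quotients. If $x$ is a zero of $G$, we may divide $G_n$ by the linear factors for its zeros tending to $x$. This keeps the norms bounded and does not change $\psi$. So $\Phi$ is regular at $x$, and therefore entire.

By \eqref{eq:decay}, $\log^+|\Phi|\le C\ell+o(|z|)$. The submean inequality shows that $\Phi$ has minimal exponential type. Along the imaginary axis, $\cC P\to0$ and $zP\psi\to0$. So $\Phi=0$, by the Phragm\'en--Lindel\"of principle. Letting $z=iy\to\infty$ in $z\Phi(z)=0$ gives
\[
P(0)=\int Pk\,d\nu_\infty.
\]

\emph{Conclusion.} For $P=\tilde k$ this implies $\int(k-\tilde k)^2d\nu_\infty\le0$. For the second choice of $P$ it then gives $\int t^2G^2\tilde k^2\,d\nu_\infty=0$. This is impossible, because the integrand is positive in a punctured neighborhood of $0$.
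\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
The measure $\sigma$ satisfies \eqref{eq:root}, and it satisfies \eqref{eq:W} by \eqref{eq:frostman}. So every sequence for $\sigma$ has upper rate $1$, and a subsequence has every lower rate below $1$. With Lemma \ref{lem:harm}, this shows that $\kappa_n(\xi_n)$ is bounded along every such sequence. That is the last assertion of the theorem.

Let $\xi_n\to\xi$ in $X$, $L_n\to\infty$ and $\beta>0$. We apply Lemma \ref{lem:compare} to $(\mu,L_n)$ and $(\sigma,\beta L_n)$, in either order. Along a subsequence we obtain
\begin{align}
\lambda_{L_n}(\xi_n)&<w(\xi_n)\lambda^\sigma_{\beta L_n}(\xi_n)&&\text{if the sequence for $\mu$ has a lower rate above }\beta,\label{eq:c1}\\
\lambda_{L_n}(\xi_n)&>w(\xi_n)\lambda^\sigma_{\beta L_n}(\xi_n)&&\text{if it has an upper rate below }\beta.\label{eq:c2}
\end{align}
Recall that $\lambda^\sigma_L$ is nonincreasing in $L$ and that $\gamma(\xi_n)\to\gamma(\xi)$.

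Take $\beta=(1-\e/2)\gamma(\xi)$. By Proposition \ref{prop:lower}(a) and \eqref{eq:c1}, no sequence can violate the second inequality in \eqref{eq:general}. If (ii) holds, take $\beta=(1+\e/2)\gamma(\xi)$. By Proposition \ref{prop:upper} and \eqref{eq:c2}, no sequence can violate the first inequality. So (ii) implies (i).

If (ii) fails, Proposition \ref{prop:lower}(b) provides a sequence satisfying \eqref{eq:c1} for some $\beta>\gamma(\xi)$. It violates the first inequality in \eqref{eq:general} for small $\e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bulk}]
Take $\F=[b,\infty)$ with $b<\min\supp\mu$, and $\sigma=\rho_\F$. Then $w=f_\mu/f_\F$ and $\gamma=f_\E/f_\F$. By \eqref{eq:free}, $L\lambda^\sigma_L\to1$ uniformly on $X$. So statement (i) of Theorem \ref{thm:general} is equivalent to \eqref{eq:main} holding uniformly.

Near $X$, the measure $\rho_\F$ is comparable to Lebesgue measure. An interval there which is $(L,c)$-thin in one of our two senses is $(L/C,C^2c)$-thin in the other. Condition \eqref{eq:W} persists when $c$ is decreased, so its two versions are equivalent.

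Finally, Proposition \ref{prop:lower}(a) does not use the finiteness of $\gamma$. If $f_\E(\xi)=\infty$, then \eqref{eq:c1} is available for every $\beta$, and $L\lambda_L(\xi)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:loglog}]
By \eqref{eq:loglog}, $f_\mu>0$ a.e.\ near $\xi$. So $\xi$ is an interior point of $\E$, and $f_\E(\xi)<\infty$. If $I$ is $(L,1/8)$-thin, then $|U|\le|I|/2$. By Chebyshev's inequality, $f_\mu\le e^{-L|I|}$ on at least $3/8$ of $I$.

Consider the intervals of an admissible family with $2^j\le Ld_I<2^{j+1}$. Those with $L|I|\le2^{j/2}$ contribute $O(2^{-j/2})$ to $W$. By \eqref{eq:loglog}, the others have total length $O(j^{-p}2^j/L)$, so they contribute $O(j^{-2p})$. Only indices with $2^{j+1}>1/\delta$ occur. Hence \eqref{eq:W} holds for $p>1/2$.

For the counterexample let $\xi=-2$ and $L_n=2^{4^{n+1}}$, $n\ge1$. For $2^n\le j<2^{n+1}$, let $I_j$ be the interval of length $j^{-1/2}2^j/L_n$ concentric with $\xi+[2^j/L_n,2^{j+1}/L_n]$. These dyadic intervals do not overlap. Put $f=\exp(-2^j)$ on $I_j$, and $f=1$ elsewhere on $[-4,0)$.

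Lemma \ref{lem:inverse} gives a bounded $V$ whose spectral measure is a multiple of $f\,dt$ on $(-\infty,0)$ and has positive density on $(0,\infty)$. Thus $\E=[-4,\infty)$ and $f_\mu>0$ a.e.\ on $\E$. By the Widom criterion \cite[Theorem 1.8]{EL}, this implies that $V$ is regular.

The relative lengths $j^{-1/2}$ tend to zero, so $\xi$ is a Lebesgue point. Since $\log\log(1/f)\le j$ on $I_j$, \eqref{eq:loglog} holds with $p=1/2$. Since $\sum2^j|I_j|<\infty$, $\log f$ is integrable. For every $c$ and all large $n$, the intervals $I_j$ with $2^n\le j<2^{n+1}$ are $(L_n,c)$-thin with $U=\emptyset$. So for every $\delta$ and all large $n$,
\[
W(\xi;L_n,c,\delta)\ge\frac49\sum_{2^n\le j<2^{n+1}}\frac1j\ge\frac29.
\]
By Theorem \ref{thm:bulk}, \eqref{eq:main} fails.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:univ}]
By Fatou's theorem, $\Im m\to\pi f_\mu(\xi)$ nontangentially, uniformly on $X$. Put $\tau_L=f_\mu(\xi)K_L(\xi,\xi)$. Under this condition, \cite[Theorem 1.10]{ELS} states that
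\[
\frac{K_L(\xi+z/\tau_L,\xi+\zeta/\tau_L)}{K_L(\xi,\xi)}\to\frac{\sin(\pi(z-\bar\zeta))}{\pi(z-\bar\zeta)},
\]
uniformly on $X$ and locally uniformly in $z,\zeta$. The Freud--Levin argument, given for this setting in \cite[Section 5]{Ei}, yields $\tau_L(\xi^L_{j+1}-\xi^L_j)\to1$ uniformly. So (ii) is equivalent to $\tau_L/L\to f_\E(\xi)$, which is \eqref{eq:main}. This implies (i), and (i) implies (ii) by the same argument. Now apply Theorem \ref{thm:bulk}.
\end{proof}

\appendix
\section{Bounded potentials with prescribed spectral measure}

The following lemma realizes any local behavior of a measure, including the Cantor examples of the introduction. The potentials are generalized reflectionless potentials in the sense of \cite{Mar}. Their boundedness comes from the trace formula argument of \cite{Cr}.

\begin{lemma}\label{lem:inverse}
Let $\pi_0$ be a probability measure on $[-4,0)$. There is a bounded continuous $V$ whose spectral measure equals $\sqrt{-t}\,d\pi_0(t)$ on $(-\infty,0)$ and is absolutely continuous with positive density on $(0,\infty)$.
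\end{lemma}

\begin{proof}
Write $s=\sqrt{-t}$. The function
\[
m(z)=\sqrt{-z}\int\frac{d\pi_0(t)}{t-z}=\frac12\int\Big(\frac1{\sqrt{-z}-s}+\frac1{\sqrt{-z}+s}\Big)d\pi_0(t)
\]
is Herglotz, and its measure $\mu$ is as stated on $(-\infty,0)$. At positive energies $k^2$ we have $d\mu=\frac2\pi\big(\int\frac{k^2}{k^2+s^2}d\pi_0\big)dk$. The free measure is $d\mu_0=\frac2\pi dk$. For $x\ge0$,
\[
\varphi(x):=\int\cos(x\sqrt t)\,d(\mu-\mu_0)(t)=\int s\sinh(sx)\,d\pi_0,
\]
and the first integral converges absolutely.

We use the Gelfand--Levitan theorem \cite{LG} in the following form. If $\varphi$ is smooth on $[0,\infty)$ and $\supp\mu$ has a finite accumulation point, then $\mu$ is a spectral measure for a continuous potential $V$ with boundary condition $y'(0)=-\varphi(0)y(0)$. Here $\varphi(0)=0$, so this is the Neumann condition. By Parseval's identity the minimal operator is bounded below by $-4$. Hence $\infty$ is a limit point endpoint, and $m$ is the Weyl function.

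Extend $V$ evenly to $\bbR$. The whole-line operator is also bounded below by $-4$. Its diagonal Green function is $\mathcal G(x,z)=(m^2v^2-u^2)/(2m)$, where $u$ is the Dirichlet solution. This Herglotz function is positive on $(-\infty,-4)$. It is purely imaginary on $(0,\infty)$, because $m$ is. Since $V$ is continuous,
\[
2\sqrt{-z}\,\mathcal G(x,z)=1+\frac{V(x)}{2z}+o(1/z),\qquad z\to i\infty.
\]
The exponential Herglotz representation therefore reads
\[
2\sqrt{-z}\,\mathcal G(x,z)=\exp\int_{-4}^0\frac{\vartheta_x(t)}{t-z}\,dt,\qquad0\le\vartheta_x\le1.
\]
Comparing coefficients gives $V(x)=-2\int_{-4}^0\vartheta_x(t)\,dt\in[-8,0]$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Anc} A. Ancona, \emph{Une propri\'et\'e de la compactification de Martin d'un domaine euclidien}, Ann. Inst. Fourier 29 (1979), 71--90.

\bibitem{Ben} M. Benedicks, \emph{Positive harmonic functions vanishing on the boundary of certain domains in $\bbR^n$}, Ark. Mat. 18 (1980), 53--72.

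\bibitem{Beu} A. Beurling, \emph{A minimum principle for positive harmonic functions}, Ann. Acad. Sci. Fenn. Ser. A I 372 (1965).

\bibitem{BM} A. Beurling and P. Malliavin, \emph{On the closure of characters and the zeros of entire functions}, Acta Math. 118 (1967), 79--93.

\bibitem{dB} L. de Branges, \emph{Hilbert spaces of entire functions}, Prentice-Hall, 1968.

\bibitem{CSZ} J. S. Christiansen, B. Simon and M. Zinchenko, \emph{Asymptotics of Chebyshev polynomials, I: subsets of $\bbR$}, Invent. Math. 208 (2017), 217--245.

\bibitem{Cr} W. Craig, \emph{The trace formula for Schr\"odinger operators on the line}, Comm. Math. Phys. 126 (1989), 379--407.

\bibitem{DT} T. Danka and V. Totik, \emph{Christoffel functions with power type weights}, J. Eur. Math. Soc. 20 (2018), 747--796.

\bibitem{Ei} B. Eichinger, \emph{Asymptotics for Christoffel functions associated to continuum Schr\"odinger operators}, arXiv:2204.05633.

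\bibitem{EKLY} B. Eichinger, A. Kheifets, M. Luki\'c and P. Yuditskii, \emph{New universality classes associated to fractals}, arXiv:2607.28379.

\bibitem{EL} B. Eichinger and M. Luki\'c, \emph{Stahl--Totik regularity for continuum Schr\"odinger operators}, arXiv:2001.00875.

\bibitem{ELS} B. Eichinger, M. Luki\'c and B. Simanek, \emph{An approach to universality using Weyl $m$-functions}, arXiv:2108.01629.

\bibitem{ELW} B. Eichinger, M. Luki\'c and H. Woracek, \emph{Necessary and sufficient conditions for universality limits}, arXiv:2409.18045.

\bibitem{GM} J. B. Garnett and D. E. Marshall, \emph{Harmonic measure}, Cambridge University Press, 2005.

\bibitem{Gu} P. Gubkin, \emph{Mate--Nevai--Totik theorem for Krein systems}, Integral Equations Operator Theory 93 (2021).

\bibitem{LG} B. M. Levitan and M. G. Gasymov, \emph{Determination of a differential equation by two of its spectra}, Russian Math. Surveys 19 (1964), no. 2, 1--63.

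\bibitem{Mal} A. Maltsev, \emph{Universality limits of a reproducing kernel for a half-line Schr\"odinger operator and clock behavior of eigenvalues}, Comm. Math. Phys. 298 (2010), 461--484.

\bibitem{Mar} V. A. Marchenko, \emph{The Cauchy problem for the KdV equation with nondecreasing initial data}, in: What is integrability?, Springer, 1991.

\bibitem{MT} G. Mastroianni and V. Totik, \emph{Weighted polynomial inequalities with doubling and $A_\infty$ weights}, Constr. Approx. 16 (2000), 37--71.

\bibitem{MNT} A. M\'at\'e, P. Nevai and V. Totik, \emph{Szeg\H o's extremum problem on the unit circle}, Ann. of Math. 134 (1991), 433--453.

\bibitem{NT} P. Nevai and V. Totik, \emph{Christoffel functions for weights with jumps}, Constr. Approx. 42 (2015).

\bibitem{Pol} A. Poltoratski, \emph{A problem on completeness of exponentials}, Ann. of Math. 178 (2013), 983--1016.

\bibitem{Pom} Ch. Pommerenke, \emph{Uniformly perfect sets and the Poincar\'e metric}, Arch. Math. 32 (1979), 192--199.

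\bibitem{Rem} C. Remling, \emph{Schr\"odinger operators and de Branges spaces}, J. Funct. Anal. 196 (2002), 323--394.

\bibitem{Si} B. Simon, \emph{Two extensions of Lubinsky's universality theorem}, J. Anal. Math. 105 (2008), 345--362.

\bibitem{ST} H. Stahl and V. Totik, \emph{General orthogonal polynomials}, Cambridge University Press, 1992.

\bibitem{To1} V. Totik, \emph{Asymptotics for Christoffel functions for general measures on the real line}, J. Anal. Math. 81 (2000), 283--303.

\bibitem{To2} V. Totik, \emph{Universality under Szeg\H o's condition}, Canad. Math. Bull. 59 (2016), 211--224.

\end{thebibliography}

\end{document}
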